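\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\add}{\opname{add}}
\newcommand{\con}{\opname{cone}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Loc}{\opname{Loc}}
\newcommand{\per}{\opname{per}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbb{L}}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}

\numberwithin{equation}{section}

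\begin{document}

\title[A short proof of the Kalck--Yang theorem]{Relative singularity categories:\\[1ex] a short proof of the Kalck--Yang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kalck and Yang proved that the singularity category of a corner $eAe$ of a noetherian algebra $A$ of finite global dimension is an intrinsically defined quotient of the relative singularity category. We give a short proof which uses only an underived tensor product and truncations of complexes. The same truncations yield the dg form of the theorem. We also reprove their description of the dg model by deleting vertices of a quiver, under an additional hypothesis which we show cannot be omitted.\\
{\bf Keywords:} singularity category, relative singularity category, triangle quotient, dg algebra\\
{\bf MSC 2020:} 16E35, 16E45, 18G80
\end{abstract}

\maketitle

\tableofcontents

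\section{Introduction}

This note gives a short proof of the main theorem of Kalck and Yang \cite{KY2}, which recovers a singularity category from a relative one.

\smallskip
Let $A$ be a right noetherian ring with an idempotent $e$, and put $R=eAe$. The two categories to be compared are
\[
\Delta=\ch^b(\proj A)/\thick(eA)\qquad\text{and}\qquad \cd_{sg}(R)=\cd^b(\mod R)/\ch^b(\proj R).
\]
An object $X$ of $\Delta$ belongs to the full subcategory $\Delta_{rhb}$ if, for each $Y\in\Delta$, only finitely many of the groups $\Hom_\Delta(Y,\Sigma^pX)$, $p\in\mathbb{Z}$, are non-zero. We work under the condition
\begin{equation}\tag{$*$}\label{eq:star}
\text{every module in $\mod A/AeA$ has finite projective dimension over $A$,}
\end{equation}
which is automatic when $A$ has finite global dimension.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:star}. Then $X\mapsto Xe$ induces a triangle equivalence
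\[
\Delta/\Delta_{rhb}\stackrel{\simeq}{\longrightarrow}\thick_{\cd_{sg}(R)}(Ae).
\]
If $A$ has finite global dimension, then the right-hand side is $\cd_{sg}(R)$.
\end{theorem}

This contains \cite[Theorem 1.1 and Corollary 6.7]{KY2}, which are stated up to direct summands and for algebras flat over a commutative ring $k$.

The second form of the theorem, \cite[Theorems 1.2 and 6.6]{KY2}, involves a dg algebra $B$ which we call a \emph{dg model} of $(A,e)$ (Section~\ref{ss:definition}). A dg model exists whenever $A$ is a flat $k$-algebra (Section~\ref{ss:drinfeld}). Write $\cd_{fg}(B)\subseteq\cd(B)$ for the full subcategory of those $M$ for which $H^*(M)$ is a finitely generated $H^0(B)$-module.

\begin{theorem}\label{thm:dg}
Assume \eqref{eq:star} and let $B$ be a dg model of $(A,e)$. Then $\cd_{fg}(B)\subseteq\per(B)$, and there is a triangle equivalence up to direct summands
\[
\Phi\colon\thick_{\cd_{sg}(R)}(Ae)\longrightarrow\per(B)/\cd_{fg}(B)
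\]
taking $Ae$ to $B$. It is an equivalence precisely when $\Delta$ is idempotent complete. If $\cd_{sg}(R)$ is idempotent complete, then so are $\Delta$ and $\per(B)/\cd_{fg}(B)$.
\end{theorem}

In \cite{KY2} the first form is deduced from the second. That route passes through \cite[Proposition 3.3]{KY1}, which rests on Miyachi's theorem on Serre quotients \cite{Miyachi} (see also \cite[Lemma 2.2]{Chen}). It further uses a recollement of unbounded derived categories \cite{NS}, Neeman's localisation theorem \cite{Neeman}, and a finiteness result for the cohomology of $B$. Booth \cite{Booth} later recast the theory using the derived quotient of Braun--Chuang--Lazarev \cite{BCL}.

We use none of these results. The proof of Theorem~\ref{thm:main} (Section~\ref{s:relative}) involves no dg algebra and consists of two observations.

\smallskip
(1) Once the kernel of $X\mapsto Xe$ has been factored out, the \emph{underived} functor $?\ten_ReA$ is a quasi-inverse.

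\smallskip
(2) Every $X\in\Delta$ receives a morphism which becomes invertible in $\cd_{sg}(R)$ and whose source is a complex of projectives lying as far to the left as we please. If $X\in\Delta_{rhb}$, such a morphism is eventually zero, so $X$ lies in the kernel.

\smallskip
The earlier argument closest to ours is that of de Thanhoffer de V\"olcsey and Van den Bergh for isolated Gorenstein singularities. They obtain a quasi-inverse by truncating the derived tensor product \cite[Lemma 5.1.3]{TV}, and they use partial resolutions like those of Section~\ref{ss:partial} to prove Hom-finiteness of $\Delta$ \cite[Proposition 5.1.4]{TV}. In that setting intrinsic descriptions of the kernel were already known, see \cite[Section 1.4]{KY1}. Applying an adjoint termwise, as in (1), is a familiar device in localisation theory, compare \cite[Section 5]{Krause}, and moving an object to the left by truncation, as in (2), is familiar from cluster categories \cite{Amiot}. Our contribution is to notice that these devices suffice for the general theorem.

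\smallskip
For completeness we also treat the computation of $B$ in \cite[Theorems 1.3 and 7.1]{KY2}. A \emph{dg quiver algebra} is a dg algebra $(kQ,d)$, where $Q$ is a graded quiver with finitely many vertices and $d$ vanishes on trivial paths. We call it \emph{semi-free} if the arrows can be given weights in $\mathbb{Z}_{\geq0}$ so that each $d(\alpha)$ is a linear combination of paths of total weight less than that of $\alpha$. If no arrow has positive degree, then minus the degree is such a weight.

\begin{theorem}\label{thm:quiver}
Let $k$ be a field and let $\rho\colon\tilde A\to A$ be a quasi-isomorphism of dg $k$-algebras, where $\tilde A=(kQ,d)$ is a semi-free dg quiver algebra. Suppose that $e=\rho(\tilde e)$, where $\tilde e$ is the sum of the trivial paths at a set $I$ of vertices. Then every dg model of $(A,e)$ is quasi-equivalent to $\tilde A/\tilde A\tilde e\tilde A$, the dg quiver algebra obtained by deleting $I$.
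\end{theorem}

Related statements are \cite[Lemma 7.2]{Keller11} and \cite[Proposition 2.1.11]{Rydholm}. Semi-freeness is not assumed in \cite{KY2}, but the statement is false without it (Example~\ref{ex:counter}). It holds in all the applications given there.

\subsubsection*{Notation}
Modules are right modules, and morphisms and paths are composed from right to left. For a dg algebra $A$ we write $\cd(A)$ for its derived category, $\per(A)$ for the thick subcategory generated by $A$, and $\Loc(X)$ for the localising subcategory generated by $X$. For a right noetherian ring $A$ we identify $\ch^b(\proj A)$ with the category $\per(A)$ of perfect complexes, inside $\cd^b(\mod A)$ or $\cd(A)$. A functor is an \emph{equivalence up to direct summands} if it is fully faithful and each object of the target is a summand of an object in the image.

We use two elementary properties of the quotient of a triangulated category $\ct$ by a thick subcategory $\cs$, see \cite[Section II.2.3]{Verdier}.
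\begin{itemize}
\item[(V1)] If $\Hom_\ct(\cs,X)=0$, then $\Hom_\ct(Y,X)\cong\Hom_{\ct/\cs}(Y,X)$ for all $Y$.
\item[(V2)] If $\cu\supseteq\cs$ is a full triangulated subcategory of $\ct$ closed under isomorphisms, then $\cu/\cs$ is such a subcategory of $\ct/\cs$, and $(\ct/\cs)/(\cu/\cs)=\ct/\cu$.
\end{itemize}

\section{Relative singularity categories}\label{s:relative}

In this section we prove Theorem~\ref{thm:main}.

\subsection{The singularity category as a quotient}

Let $M\in\mod A$. Each $R$-submodule $U$ of $Me$ equals $(UA)e$, so $Me$ is a noetherian $R$-module. Thus $R$ is right noetherian and $M\mapsto Me$ is an exact functor $\mod A\to\mod R$. Its left adjoint is $?\ten_ReA$. Consider the thick subcategory
\[
\ck=\{X\in\cd^b(\mod A)\mid Xe\in\per(R)\},
\]
which contains $\thick(eA)$.

\begin{lemma}\label{lem:quotient}
The functor $F\colon\cd^b(\mod A)/\ck\to\cd_{sg}(R)$, $X\mapsto Xe$, is a triangle equivalence.
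\end{lemma}

\begin{proof}
Applying $?\ten_ReA$ term by term gives a triangle functor
\[
\ch^b(\mod R)\longrightarrow\ch^b(\mod A)\longrightarrow\cd^b(\mod A)/\ck.
\]
Since $(U\ten_ReA)e\cong U$ as complexes, it kills every perfect complex $U$, and in particular every acyclic one. So it induces a functor $G\colon\cd_{sg}(R)\to\cd^b(\mod A)/\ck$ with $FG\cong\id$. The multiplication map $Xe\ten_ReA\to X$ becomes an isomorphism on applying $?e$, so its cone lies in $\ck$. Hence $GF\cong\id$. Both isomorphisms are natural for chain maps, and therefore for all morphisms of the quotient categories.
\end{proof}

\subsection{Partial resolutions}\label{ss:partial}

Let $X$ be a bounded complex over $\mod A$. Choose a quasi-isomorphism $P\to Xe$, where $P$ is a bounded above complex over $\proj R$, and let $P^{\geq-n}\subseteq P$ consist of the terms of degree at least $-n$. Using the adjoint map $P\ten_ReA\to X$, put
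\[
X_n=\con(P^{\geq-n}\ten_ReA\to X),\qquad X_\infty=\con(P\ten_ReA\to X).
\]
Then $X\subseteq X_n\subseteq X_\infty$, and by construction:
\begin{itemize}
\item[(a)] $X_n/X$ is a bounded complex over $\add(eA)$;
\item[(b)] $X_\infty e=\con(P\to Xe)$ is acyclic;
\item[(c)] $X_n$ and $X_\infty$ agree in degrees $\geq-n-1$, so $H^p(X_ne)=0$ for $p\geq-n$.
\end{itemize}

\subsection{The kernel}

For any complex $N$ of $A$-modules we have
\begin{equation}\label{eq:perp}
\Hom_{\cd(A)}(eA,\Sigma^pN)=H^p(Ne)=H^p(N)e.
\end{equation}
So $Ne$ is acyclic exactly when all $H^p(N)$ are $A/AeA$-modules. A complex with bounded cohomology is a finite extension of shifts of its cohomologies. Hence \eqref{eq:star} implies:
\begin{equation}\label{eq:perfect}
\text{if $Ne$ is acyclic and $H^*(N)$ is finitely generated, then $N$ is perfect.}
\end{equation}

\begin{proposition}\label{prop:kernel}
Assume \eqref{eq:star}. Then $\ck\subseteq\per(A)$, and the following are equivalent for $X\in\per(A)$:
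\begin{itemize}
\item[(i)] $X\in\ck$;
\item[(ii)] $X$ is isomorphic in $\Delta$ to a perfect complex $N$ with $Ne$ acyclic;
\item[(iii)] $X\in\Delta_{rhb}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $X\in\ck$, we may choose $P$ bounded, so that $X_\infty=X_n$ for large $n$. This complex is perfect by (b) and \eqref{eq:perfect}. By (a), $X$ is perfect too, and $X\cong X_\infty$ in $\Delta$. This proves the first assertion and (i)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii). By \eqref{eq:perp} and (V1) we have $\Hom_\Delta(Y,\Sigma^pN)\cong\Hom_{\per(A)}(Y,\Sigma^pN)$. This vanishes for $|p|\gg0$, as $Y$ and $N$ may be taken to be bounded complexes of projectives.

(iii)$\Rightarrow$(i). Choose $n$ such that $\Hom_\Delta(\Sigma^pA,X)=0$ for all $p>n$. By (a), $X_n$ is perfect and $X_n\cong X$ in $\Delta$. Take the standard truncation triangle
\[
Z\stackrel{u}{\longrightarrow}X_n\longrightarrow N\longrightarrow\Sigma Z,
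\]
where the cohomology of $Z$ lies in degrees $<-n$ and that of $N$ in degrees $\geq-n$. By (c), $Ne$ is acyclic. So $Ze\to X_ne$ is a quasi-isomorphism, and by \eqref{eq:perfect} the complex $N$, and hence $Z$, is perfect.

Because a surjection onto a projective module splits, $Z$ can be represented by a bounded complex over $\proj A$ in degrees $<-n$. It is then a finite extension of objects of $\add(\Sigma^pA)$ with $p>n$, so $u=0$ in $\Delta$. The image of $u$ in $\cd_{sg}(R)$ is therefore both zero and invertible. Thus $Xe\cong X_ne\cong0$ in $\cd_{sg}(R)$, that is, $X\in\ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:kernel} says that $\Delta_{rhb}=\ck/\thick(eA)$. By (V2), $\Delta/\Delta_{rhb}=\per(A)/\ck$, and this is the thick subcategory of $\cd^b(\mod A)/\ck$ generated by $A$. It is the whole category if $A$ has finite global dimension. Now apply Lemma~\ref{lem:quotient}.
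\end{proof}

\section{DG models}\label{s:dg}

In this section we deduce Theorem~\ref{thm:dg}, using the complexes $X_n$ once more.

\subsection{Definition}\label{ss:definition}

Let $k$ be a commutative ring, $A$ a dg $k$-algebra and $e\in A$ an idempotent cocycle of degree $0$. A \emph{dg model} of $(A,e)$ is a homomorphism $f\colon A\to B$ of dg $k$-algebras such that restriction $M\mapsto M_A$ is an equivalence
\[
\cd(B)\stackrel{\simeq}{\longrightarrow}\{N\in\cd(A)\mid Ne\text{ is acyclic}\}.
\]
The dg algebra $B$ of \cite[Proposition 6.1]{KY2} is specified by a recollement whose middle row consists of restriction and $?e$, so it is a dg model in this sense.

Formula \eqref{eq:perp} remains valid for dg algebras. It shows that $Ne$ is acyclic if and only if $\Hom(\Loc(eA),N)=0$. For a dg model, the left adjoint $L=?\lten_AB$ of restriction therefore has the following formal properties.
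\begin{itemize}
\item[(L1)] $L$ kills $\Loc(eA)$, and $L(M_A)\cong M$ for $M\in\cd(B)$.
\item[(L2)] If $Ne$ is acyclic, then the unit $N\to(LN)_A$ is invertible. Consequently $L\colon\Hom_{\cd(A)}(Y,N)\to\Hom_{\cd(B)}(LY,LN)$ is bijective for all $Y$.
\end{itemize}
Recall also that the union of a chain $0=M_0\subseteq M_1\subseteq\cdots$ of dg modules is the cone of an endomorphism of $\bigoplus M_i$. So it lies in $\Loc(eA)$ if all $M_{i+1}/M_i$ do. Over a ring, this applies to any bounded above complex with terms in $\Loc(eA)$.

\subsection{Comparison with the relative singularity category}

Let $A$ again be a right noetherian algebra and let $f\colon A\to B$ be a dg model. The first assertion below is \cite[Corollary 2.12(a)]{KY1}, a case of Neeman's theorem. We prove it directly.

\begin{proposition}\label{prop:model}
The functor $L$ induces a triangle equivalence up to direct summands $\Delta\to\per(B)$. If \eqref{eq:star} holds, then the essential image of $\Delta_{rhb}$ is $\cd_{fg}(B)$.
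\end{proposition}

\begin{proof}
The functor exists by (L1). Let $X$ and $Y$ be bounded complexes over $\proj A$, with $Y$ in degrees $\geq-n$. By (L1), $L$ inverts the inclusions $X\subseteq X_n\subseteq X_\infty$. By (c), all chain maps and homotopies from $Y$ to $X_\infty$ take values in $X_n$. Hence (L2), applied to $X_\infty$, shows that
\[
L\colon\Hom_{\cd(A)}(Y,X_n)\longrightarrow\Hom_{\cd(B)}(LY,LX_n)
\]
is bijective. Since $X\to X_n$ is invertible in $\Delta$, surjectivity shows that $\Delta\to\per(B)$ is full. If a chain map $g\colon Y\to X$ has $Lg=0$, injectivity shows that $Y\to X\to X_n$ is zero, so $g=0$ in $\Delta$. Every morphism of $\Delta$ is a chain map composed with an isomorphism, so the functor is faithful. The summands of objects in its image form a thick subcategory containing $LA=B$, hence all of $\per(B)$.

Next take $X=A$, with $P$ in degrees $\leq0$. By (L1) and (L2) we have isomorphisms $B_A\cong(LA_\infty)_A\cong A_\infty$, which identify $f$ with the inclusion $A\to A_\infty$. So $H^0(f)$ is the projection $A\to A/AeA$. Thus $M\in\cd_{fg}(B)$ if and only if $H^*(M_A)$ is finitely generated over $A$, and by \eqref{eq:perfect} this holds if and only if $M_A$ is perfect. By (L1) and (L2), $\cd_{fg}(B)$ therefore consists, up to isomorphism, of the objects $LN$ with $N$ perfect and $Ne$ acyclic. Proposition~\ref{prop:kernel} completes the proof.
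\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dg}]
Let $\cu$ be the essential image of $\Delta$ in $\per(B)$. It contains $\cd_{fg}(B)$. Theorem~\ref{thm:main}, Proposition~\ref{prop:model} and (V2) give the equivalence up to direct summands
\[
\Phi\colon\thick_{\cd_{sg}(R)}(Ae)\simeq\Delta/\Delta_{rhb}\simeq\cu/\cd_{fg}(B)\subseteq\per(B)/\cd_{fg}(B).
\]
By (V2), $\Phi$ is dense if and only if $\cu=\per(B)$. Idempotents split in $\per(B)$, as they do in any triangulated category with countable sums \cite[Proposition 3.2]{BN} and hence in its thick subcategories. So $\cu=\per(B)$ if and only if $\Delta$ is idempotent complete. Finally, if $\cd_{sg}(R)$ is idempotent complete, then so is the source of $\Phi$. Then $\Phi$ is dense, and the last assertion follows.
\end{proof}

\section{Construction of dg models}\label{s:construction}

In this section we check that dg models exist and prove Theorem~\ref{thm:quiver}. Both rest on a standard criterion, compare \cite[Section 4]{NS}.

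\begin{lemma}\label{lem:criterion}
Let $f\colon A\to B$ be a homomorphism of dg algebras. If $f(e)$ is a coboundary and $\con(f)\in\Loc(eA)$, then $f$ is a dg model of $(A,e)$.
\end{lemma}

\begin{proof}
The first hypothesis makes $Me$ acyclic for every dg $B$-module $M$. The cone of the unit $N\to(LN)_A$ is $C=N\lten_A\con(f)$. It lies in $\Loc(eA)$ for $N=A$, and hence for all $N\in\cd(A)=\Loc(A)$. If $Ne$ is acyclic, then so is $Ce$. In that case $\Hom(C,C)=0$ by \eqref{eq:perp}, so the unit is invertible. This identifies the essential image of restriction. Taking $N=M_A$, the triangle identity shows that the counit $L(M_A)\to M$ is a quasi-isomorphism. So restriction is fully faithful.
\end{proof}

\subsection{Drinfeld's construction}\label{ss:drinfeld}

Let $A$ be a flat $k$-algebra. As in \cite[Section 3.1]{Drinfeld}, let $B$ be the tensor algebra over $A$ of the bimodule $Ae\ten_keA$ placed in degree $-1$, with the differential extending the multiplication $Ae\ten_keA\to A$. Then $e=d(e\ten e)$. The terms of the bounded above complex $B/A$ are $V_p\ten_keA$, where $V_p=Ae\ten_kR^{\ten p}$ and $p\geq0$. Since $V_p$ is flat and $\cd(k)=\Loc(k)$, we have $V_p\ten_keA\cong V_p\lten_keA\in\Loc(eA)$. Hence $B/A\in\Loc(eA)$, and $A\to B$ is a dg model by Lemma~\ref{lem:criterion}.

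\subsection{Special case: dg quiver algebras}

As in \cite[Section 3.5]{KY2}, a \emph{quasi-equivalence} from $B$ to $B'$ is a dg $B$-$B'$-bimodule $T$ such that $?\lten_BT\colon\cd(B)\to\cd(B')$ is an equivalence taking $B$ to $B'$ up to isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
The dg ideal $J=\tilde A\tilde e\tilde A$ has as a basis the paths which visit $I$. Cutting each of them at its leftmost visit gives $J=\bigoplus_pp\tilde A$, where $p$ runs over the paths, possibly trivial, whose right end $s(p)$ is their only visit to $I$. Let $J_n$ be the sum of the $p\tilde A$ with $p$ of weight at most $n$, so that $J_{-1}=0$. If $p$ has weight $n$, then $d(p)\in J_{n-1}$. Thus the $J_n$ are dg submodules, and $J_n/J_{n-1}$ is a direct sum of shifts of summands $e_{s(p)}\tilde A$ of $\tilde e\tilde A$. Hence $J\in\Loc(\tilde e\tilde A)$. By Lemma~\ref{lem:criterion}, $\tilde A\to B'=\tilde A/J$ is a dg model of $(\tilde A,\tilde e)$.

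Let $f\colon A\to B$ be a dg model of $(A,e)$. Restriction along the quasi-isomorphism $\rho$ is an equivalence, so $f\rho$ is a second dg model of $(\tilde A,\tilde e)$. Therefore $\cd(B)$ and $\cd(B')$ are identified with the same subcategory of $\cd(\tilde A)$. On it $B$ and $B'$ both represent the functor $H^0$, so they are isomorphic. The resulting equivalence $\cd(B)\to\cd(B')$ is restriction followed by $?\lten_{\tilde A}B'$. As $k$ is a field, it is given by the bimodule $T=B\lten_{\tilde A}B'$, see \cite[Section 6]{Keller94}.
\end{proof}

\subsection{An example}

We finish by showing that semi-freeness cannot be dropped from Theorem~\ref{thm:quiver}.

\begin{example}\label{ex:counter}
Let $Q$ have vertices $1,2,3$ and arrows
\[
b\colon2\to1,\qquad x\colon1\to1,\qquad a\colon1\to3,\qquad u\colon2\to3
\]
of degrees $0$, $1$, $0$ and $-1$, respectively. Put
\[
d(b)=xb,\qquad d(x)=x^2,\qquad d(a)=-ax,\qquad d(u)=ab.
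\]
Then $d^2$ vanishes on the arrows, so $\tilde A=(kQ,d)$ is a dg quiver algebra. The differential matches the non-trivial paths in pairs: $u\mapsto ab$ and, for $m\geq0$,
\begin{align*}
x^{2m+1}&\mapsto x^{2m+2}, & ax^{2m}&\mapsto-ax^{2m+1},\\
x^{2m}b&\mapsto x^{2m+1}b, & ax^{2m+1}b&\mapsto-ax^{2m+2}b.
\end{align*}
So killing all arrows is a quasi-isomorphism $\tilde A\to A=k\times k\times k$. Take $I=\{1\}$. Any dg model of $(A,e_1)$ has cohomology $H^*(A_\infty)=k\times k$, concentrated in degree $0$. On the other hand, deleting the vertex $1$ leaves the arrow $u$ with zero differential, and $u$ is a non-zero class of degree $-1$. The two dg algebras are thus not quasi-equivalent.
\end{example}

\end{document}
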